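\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\blow}{\underline{\beta}^*}
\newcommand{\bup}{\bar{\beta}^*}
\newcommand{\simiid}{\stackrel{i.i.d.}{\sim}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A short proof that the max test is optimal for sparse signals\\ with Gaussian or heavier tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simplest way to test whether $n$ Gaussian means are all zero is the {\em max test}, which looks only at the most extreme observation. \citet{li2020} proved that this test is optimal against sparse alternatives with random non-null means, if either the critical sparsity level exceeds $3/4$, or it exceeds $1/2$ and the means have a regularly varying log-tail no lighter than Gaussian. We give a short, self-contained proof of their theorem. It rests on one finite-sample inequality, which bounds the total variation distance between the hypotheses by the expected number of signals that the max test sees, plus a moment of the weak signals. The proof uses no formula for the optimal detection boundary, and it removes the uniform convergence assumption of the original statement.
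\end{abstract}

\section{Introduction}

\subsection{Sparse signal detection}

In the Gaussian sequence model we observe independent $X_i\sim N(\mu_i,1)$, $i=1,\dots,n$, and ask whether any $\mu_i$ is nonzero. The {\em max test} rejects the global null when $\max_i|X_i|$ is large. If a fraction $n^{-\beta}$ of the means share one nonzero value, this test attains the optimal detection boundary for $\beta\geq 3/4$, and misses it for $1/2<\beta<3/4$ \citep{donoho2004}. \citet{li2020} showed that the gap closes when the nonzero means are drawn from a scale family whose tail is regular and at least as heavy as Gaussian. They also showed that beyond $3/4$ no tail condition is needed.

Their proof has three parts. It first imports from \citet{cai2014} a characterization of detectability by the tail probabilities of a non-null observation at all thresholds $\sqrt{2\delta\log n}$, $0<\delta\leq 1$. It then derives a two-sided Laplace approximation for these probabilities. Finally it studies the resulting optimization problem in two variables, by two separate arguments by contradiction.

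This article replaces all three parts with a direct argument at the single threshold $s=\sqrt{2\log n}$. We show that signals larger than $s/2$ help no test much more than they help the max test. Signals smaller than $s/2$ are useless when $\beta>3/4$. Under the tail condition they are also useless when $\beta>1/2$, unless there are enough larger signals for the max test to succeed. Apart from Gaussian tail bounds, the only tools are the inequalities of Pinsker and Minkowski. Table~\ref{table:compare} compares the two proofs.

\begin{table}[ht]\centering
\begin{tabular}{@{}lll@{}}\toprule
 & \citet{li2020} & This article\\\midrule
Lower bound for all tests & cited from \citet{cai2014} & proved in Lemma~\ref{lem:tv}\\
Thresholds studied & $\sqrt{2\delta\log n}$, all $\delta\in(0,1]$ & $\sqrt{2\log n}$\\
Laplace approximation & two-sided, uniform in $\delta$ & none\\
Case $\beta^*>3/4$ & optimization in two variables & $e^{s^2/8}=n^{1/4}$\\
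Regular variation & uniform convergence theorem & definition only\\
Convergence of tail exponents & assumed & not assumed\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{table:compare}
\end{table}

\subsection{Related work}

The detection boundary for equal signals is due to \citet{ingster1997} and \citet{donoho2004}, and \citet{cai2011} extended it to Gaussian signals. Truncating the likelihood ratio and bounding its $L^2$ norm is the classical way to prove such lower bounds; see \citet{ingster2003}. For a point mass, the computation in our Lemma~\ref{lem:tv} is that classical one.

General signal distributions were treated by \citet{cai2014}, through sharp asymptotics for the Hellinger distance. Corollary~1 of their arXiv version is the closest precedent for Lemma~\ref{lem:tv}. For signal densities whose rescaled logarithms converge uniformly, it expresses the critical sparsity level as a supremum, over signal sizes, of the point-mass level minus a rarity penalty. Our use of Minkowski's inequality is a finite-sample counterpart of the upper bound in that formula, with no assumption on the distribution. \citet{ditzhaus2019} and \citet{kotekal2022} extend the theory of Cai and Wu to other mixtures. \citet{kipnis2021} computes both the optimal boundary and that of the max test for a class of models with log-chisquared $p$-values.

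Theorem~\ref{thm:main} is due to \citet{li2020}, and we know of no other proof of it in this generality. We also borrow one idea from the proof of their Lemma~1(b), which is to use regular variation to compare weaker signals with those of size $s/2$. Our contribution is the inequality of Lemma~\ref{lem:tv} and the short route from it to the theorem.

\section{Main results}

\subsection{The critical sparsity level}

Fix a sequence of distributions $G_n$ on $\mathbb{R}$, identified with their distribution functions. For $\beta\geq0$, we test $H_0^n:\mu_1=\dots=\mu_n=0$ against
\[
H_1^n:\ \mu_i\simiid(1-\pi_n)\delta_0+\pi_nG_n,\qquad \pi_n=n^{-\beta}.
\]
Let $V_n(\beta)$ be the total variation distance between the laws of $(X_1,\dots,X_n)$ under the two hypotheses. The smallest possible sum of the Type I and Type II errors is $1-V_n(\beta)$.

\begin{definition}[\citealp{cai2014}]
Set
\[
\blow=\sup\{\beta\geq0:\ V_n(\beta)\to1\},\qquad \bup=\inf\{\beta\geq0:\ V_n(\beta)\to0\}.
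\]
If the two agree, their value is the critical sparsity level $\beta^*$.
\end{definition}

The level-$\alpha$ max test rejects when $\max_i|X_i|$ exceeds its $1-\alpha$ quantile under the null. We say that it has {\em full asymptotic power} at $\beta$ if its power tends to one for every $\alpha\in(0,1)$.

\subsection{Optimality of the max test}

For a distribution function $G$ with unbounded support, let
\[
Q(\theta)=-\log\max\{1-G(\theta),\,G(-\theta)\},\qquad\theta>0 .
\]
This function is finite and nondecreasing. It is {\em regularly varying with index $\gamma$} if $Q(a\theta)/Q(\theta)\to a^\gamma$ as $\theta\to\infty$, for each $a>0$. Gaussian tails have $\gamma=2$, exponential tails $\gamma=1$, and polynomial tails $\gamma=0$.

\begin{theorem}[\citealp{li2020}]
\label{thm:main}
Suppose that $\blow>1/2$ and that one of the following holds:

(A1) $\blow>3/4$;

(A2) $G_n(\mu)=G(\mu/\sigma_n)$ for some $\sigma_n>0$, and $Q$ is regularly varying with index $\gamma\leq2$.

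\noindent Then the max test has full asymptotic power at every $\beta<\blow$.
\end{theorem}

Theorem~1 of \citet{li2020} is stated for $\beta^*$, under the further assumption that the exponents of the non-null tail probabilities converge uniformly in $\delta\in[0,1]$. Since $\beta^*=\blow$ whenever $\beta^*$ exists, the statement above contains theirs.

\subsection{Proving Theorem \ref{thm:main} using a single tail probability}

Let $n\geq2$ and $s=\sqrt{2\log n}$, so that $s\geq1$ and $e^{s^2/2}=n$. For independent $\mu\sim G_n$ and $Z\sim N(0,1)$, define
\[
p_n=\PP(|\mu+Z|>s),\qquad M_n=\EE\left[e^{\mu^2/2}\,1\{|\mu|\leq s/2\}\right].
\]
Neither depends on $\beta$. We write $\phi$ and $\Phi$ for the standard normal density and law, and $\bar\Phi(y)=\PP(Z>y)$. The notation $x_n\leq n^{r+o(1)}$ means $\limsup\log_nx_n\leq r$.

The expected number of non-null observations beyond $s$ is $n\pi_np_n$, and this number governs the max test. Indeed,
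\begin{equation}
\label{eq:max}
\PP_{H_0}\Big(\max_i|X_i|>s\Big)\leq\frac{2n\phi(s)}{s}\leq\frac1s,\qquad
\PP_{H_1}\Big(\max_i|X_i|\leq s\Big)\leq(1-\pi_np_n)^n\leq e^{-n\pi_np_n}.
\end{equation}
By the first bound, the critical value is at most $s$ for large $n$. By the second, the max test then has full asymptotic power whenever $n\pi_np_n\to\infty$.

The first lemma shows that the same number nearly governs every test.

\begin{lemma}
\label{lem:tv}
For every $n\geq2$, $\beta\geq0$ and $G_n$,
\[
V_n(\beta)\;\leq\;n^{-\beta}\left(\sqrt n\,M_n+13\,s\,np_n\right).
\]
\end{lemma}

The cut at $s/2$ has a simple explanation. The second moment of the likelihood ratio for a signal $\mu$ comes from observations near $2\mu$. If $|\mu|>s/2$, that point lies beyond the range $[-s,s]$ of the null data, so the useful evidence sits at the edge of the range, where the max test looks. Only the weaker signals, measured by $M_n$, can give another test an advantage. The second lemma rules this out.

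\begin{lemma}
\label{lem:weak}
Suppose that $b\geq3/4$, or that $b\geq1/2$ and (A2) holds. If $np_n=O(n^b)$ along a subsequence, then $\sqrt n\,M_n\leq n^{b+o(1)}$ along that subsequence.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b_0=3/4$ under (A1), and $b_0=1/2$ otherwise. Given $\beta<\blow$, put $b=\max\{\beta,b_0\}$. Then $b<\blow$, so there is $\beta'>b$ with $V_n(\beta')\to1$. If $np_n=O(n^b)$ along a subsequence, the two lemmas give
\[
V_n(\beta')\leq n^{b-\beta'+o(1)}\to0
\]
along it, which is impossible. Hence $n^{1-\beta}p_n\geq n^{1-b}p_n\to\infty$, and \eqref{eq:max} completes the proof.
\end{proof}

\subsection{Two further consequences}

The results of this subsection are not needed for Theorem~\ref{thm:main}. The first says exactly when the critical sparsity level exists.

\begin{cor}
\label{cor:level}
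Under the assumptions of Theorem~\ref{thm:main},
\[
\blow=1+\liminf_n\,\log_np_n,\qquad\bup=1+\limsup_n\,\log_np_n .
\]
In particular, $\beta^*$ exists if and only if $\log_np_n$ converges.
\end{cor}

The second covers tails lighter than Gaussian. Its threshold moves from $1/2$ at $\gamma=2$ to $3/4$ as $\gamma\to\infty$, so it interpolates between (A2) and (A1).

\begin{proposition}
\label{prop:light}
Suppose that $G_n(\mu)=G(\mu/\sigma_n)$ and that $Q$ is regularly varying with index $\gamma>2$. If $\blow>\frac34-\frac1{2\gamma}$, then the max test has full asymptotic power at every $\beta<\blow$.
\end{proposition}

\section{Discussion}

The optimality of the max test can be proved without locating the detection boundary first. Lemma~\ref{lem:tv} holds for all signal distributions and sample sizes, and it reduces the question to a comparison of the two numbers $\sqrt n\,M_n$ and $np_n$.

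Regular variation enters the proof of Theorem~\ref{thm:main} only through the inequality $\liminf_{\theta\to\infty}Q(a\theta)/Q(\theta)\geq a^2$ for each $a\in(0,1)$. This weaker condition can therefore replace it in (A2). Like the original theorem, our argument says nothing about the boundary case $\beta=\beta^*$, or about sequences with $\beta^*\leq1/2$.

\section{Proofs of main results}
\label{sec:proof}

We use the bound $\bar\Phi(y)\leq e^{-y^2/2}$ for $y\geq0$, and the reverse bound
\begin{equation}
\label{eq:mills}
e^{-y^2/2}\leq12\,s\,\bar\Phi(y)\qquad\text{for all real }y\leq s .
\end{equation}
To see \eqref{eq:mills}, note that $\phi(y+u)\geq e^{-3/2}\phi(y)$ for $0\leq u\leq1/s$, integrate over $u$, and use $\sqrt{2\pi}\,e^{3/2}<12$. Conditioning on $\mu$ also gives
\begin{equation}
\label{eq:pn}
\EE\,\bar\Phi(s-|\mu|)\leq p_n .
\end{equation}

\subsection{Proof of Lemma \ref{lem:tv}}

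\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\Phi)$, and let
\[
\ell_\mu(x)=e^{\mu x-\mu^2/2}\,1\{|x|\leq s\},\qquad L(x)=\EE\,\ell_\mu(x).
\]
Thus $L$ is the likelihood ratio of a non-null observation, set to zero outside $[-s,s]$, and $\int L\,d\Phi=1-p_n$.

Under $H_1^n$, replace each non-null observation that falls outside $[-s,s]$ by a fresh $N(0,1)$ draw. This changes the sample with probability at most $n\pi_np_n$. The new observations are i.i.d., and their law $P$ has density $1+\pi_n(L-\int L\,d\Phi)$ with respect to $\Phi$. Hence $\chi^2(P,\Phi)=\pi_n^2\,\mathrm{Var}_\Phi(L)\leq\pi_n^2\|L\|^2$. Pinsker's inequality and the bound $\mathrm{KL}\leq\chi^2$ \citep[Section 2.4]{tsybakov2009} give
\[
\dtv(P^n,\Phi^n)^2\leq\tfrac n2\,\mathrm{KL}(P,\Phi)\leq n\pi_n^2\|L\|^2 .
\]
Since $\|L\|\leq\EE\|\ell_\mu\|$ by Minkowski's integral inequality, we obtain
\begin{equation}
\label{eq:trunc}
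V_n(\beta)\leq n\pi_np_n+\sqrt n\,\pi_n\,\EE\|\ell_\mu\| .
\end{equation}

For fixed $\mu$, completing the square gives $\|\ell_\mu\|^2=e^{\mu^2}\,\PP(|Z+2\mu|\leq s)$. If $|\mu|\leq s/2$, we use $\|\ell_\mu\|\leq e^{\mu^2/2}$. If $|\mu|>s/2$, the probability is at most $\bar\Phi(2|\mu|-s)$, so by \eqref{eq:mills},
\[
\|\ell_\mu\|\;\leq\;e^{\mu^2/2-(2|\mu|-s)^2/4}\;=\;\sqrt n\,e^{-(s-|\mu|)^2/2}\;\leq\;12\,s\sqrt n\;\bar\Phi(s-|\mu|).
\]
Averaging over $\mu$ and using \eqref{eq:pn}, we get $\EE\|\ell_\mu\|\leq M_n+12\,s\sqrt n\,p_n$. Substituting in \eqref{eq:trunc} proves the lemma, because $s\geq1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:weak}}

\begin{proof}
We always have $M_n\leq e^{s^2/8}=n^{1/4}$, which settles the case $b\geq3/4$. So assume (A2) and put $c=3/4-b\in(0,1/4]$. We must show that $M_n\leq n^{1/4-c+o(1)}$. All limits are taken along the given subsequence.

Let $\theta_n=s/(2\sigma_n)$. By \eqref{eq:pn} and \eqref{eq:mills},
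\[
e^{-Q(\theta_n)}\;\leq\;\PP(|\mu|\geq s/2)\;\leq\;\frac{p_n}{\bar\Phi(s/2)}\;\leq\;12\,s\,n^{1/4}p_n\;\leq\;n^{-c+o(1)} .
\]
Thus $Q(\theta_n)\geq(c-o(1))\log n$. This forces $\theta_n\to\infty$, since $Q$ is finite and nondecreasing. For each fixed $a\in(0,1]$, regular variation now gives $Q(a\theta_n)=(a^\gamma+o(1))Q(\theta_n)$, and so
\begin{equation}
\label{eq:tail}
\PP(|\mu|>as/2)\;\leq\;2e^{-Q(a\theta_n)}\;\leq\;n^{-ca^\gamma+o(1)} .
\end{equation}

Fix an integer $k\geq1$ and cut the range $[0,s/2]$ of $|\mu|$ into $k$ equal intervals, each containing its right endpoint. Consider the interval with left endpoint $as/2$, where $a\in\{0,1/k,\dots,1-1/k\}$. On it,
\[
e^{\mu^2/2}\leq n^{(a+1/k)^2/4}\leq n^{a^2/4+1/(2k)} .
\]
Its probability is at most $n^{-ca^2+o(1)}$. This is trivial for $a=0$, and otherwise follows from \eqref{eq:tail} because $a^\gamma\geq a^2$. Summing over the $k$ intervals and using $c\leq1/4$,
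\[
M_n\;\leq\;\sum_a n^{(1/4-c)a^2+1/(2k)+o(1)}\;\leq\;n^{1/4-c+1/(2k)+o(1)} .
\]
Since $k$ is arbitrary, the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs of Corollary \ref{cor:level} and Proposition \ref{prop:light}}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Let $u\leq v$ be the lower and upper limits of $1+\log_np_n$. The proof of Theorem~\ref{thm:main} shows that $n^{1-\beta}p_n\to\infty$ for every $\beta<\blow$, so $\blow\leq u$. By \eqref{eq:max}, $V_n(\beta)\to1$ if $\beta<u$, and $V_n(\beta)\to1$ along a subsequence if $\beta<v$. Hence $\blow=u$ and $\bup\geq v$. Finally, any $b>v$ satisfies $b>b_0$ and $np_n=O(n^b)$. The two lemmas then give $V_n(\beta)\to0$ for all $\beta>b$, so $\bup\leq v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:light}]
We check that the conclusion of Lemma~\ref{lem:weak} holds for $\frac34-\frac1{2\gamma}\leq b<\frac34$, that is, for $0<c\leq\frac1{2\gamma}$. The derivation of \eqref{eq:tail} did not use $\gamma\leq2$, so the interval indexed by $a$ contributes at most $n^{a^2/4-ca^\gamma+1/(2k)+o(1)}$ to $M_n$. Bernoulli's inequality gives
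\[
c\,(1-a^\gamma)\leq\frac{c\gamma}{2}\,(1-a^2)\leq\frac{1-a^2}{4}.
\]
Therefore $a^2/4-ca^\gamma\leq1/4-c$, and $M_n\leq n^{1/4-c+o(1)}$ as before. The proof of Theorem~\ref{thm:main} now applies with $b_0=\frac34-\frac1{2\gamma}$.
\end{proof}

\end{document}
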